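# Short-time dynamics of the three-dimensional site-diluted Ising model: an exact bound, the three-loop dynamic exponent, and a corrected autocorrelation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical relaxation of the site-diluted Ising model is studied analytically. An exact lattice inequality gives $z\ge\phi/\nu$, where $\phi$ is the static exponent of the crossover to random-field behavior. With published static data this means $z\ge2.052(2)$ in three dimensions, above the value for the pure model. The difference $z-\phi/\nu$ is calculated to three loops in $d=4-\varepsilon$ and equals $0.13027\,\varepsilon+0.03452\,\varepsilon^{3/2}$. The same decomposition shows that the published three-loop series giving $z=2.179$ is incorrect. Finally, the relation $c_a=d/z-\theta'$ used in short-time simulations is shown to fail in the presence of quenched disorder. It is replaced by $c_a=(d-\kappa_0)/z-\theta'$, and the new exponent $\kappa_0$ is obtained to two loops.

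## I. Introduction

Quenched impurities change the universality class of the three-dimensional (3D) Ising ferromagnet [1]. The static exponents of the new class are known from six-loop renormalization-group (RG) calculations [2] and from simulations, and the two approaches agree. Its dynamics is much less settled.

Prudnikov *et al.* [3] applied the short-time method of Janssen, Schaub, and Schmittmann [4] to this model. They obtained $z=2.196(17)$ from the ordered initial state, and $z=2.191(21)$ and $\theta'=0.127(16)$ from disordered states. Other simulations gave $z=2.35(2)$ [5] and $z=2.62(7)$ [6].

On the theoretical side, $z$ is known through order $\varepsilon$ in the $\sqrt\varepsilon$ expansion [7,8]. The only higher-order result known to us is a three-loop series at $d=3$ [9]. It gives $z=2.179$ and was used in Ref. [3] to support the simulations. The known exact bounds are $z\ge2-\eta$ [10] and, for the pure model, $z\ge2$ [11]. Neither distinguishes the diluted model from the pure one.

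The analysis of disordered initial states rests on the relation $c_a=d/z-\theta'$ for the autocorrelation exponent. Schehr and Paul [12] found an unexpected logarithm in the local correlation and response functions at one loop. They noted that it might signal a modified exponent, but considered this unlikely and retained the usual relation.

In the present paper we show that these questions are connected with one static property, the multifractality of the local magnetization [13,14]. Section II introduces the model. In Sec. III we prove the bound on $z$, calculate $z$ to three loops, and derive the correct autocorrelation law. Section IV compares the results with earlier work.

The lattice inequalities below are rigorous, and their consequences for exponents assume the usual power laws. The expansions are results of renormalized perturbation theory. No simulations were performed.

## II. Description of the model and methods

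We consider the Hamiltonian
$$\mathcal H=-J_0\sum_{\langle i,j\rangle}s_is_j,\qquad s_i=p_iS_i,\quad S_i=\pm1,\tag{1}$$
on a periodic lattice of $L^d$ sites, with $J_0>0$. The independent variables $p_i$ equal 1 with probability $p$ and 0 otherwise. Angle and square brackets denote thermal and disorder averages. Each spin flips in continuous time with the Metropolis or heat-bath rate $\Omega_i\le1$. In a given sample at equilibrium we write
$$C_{ij}(t)=\langle s_i(t)s_j(0)\rangle,\qquad G=C(0),\qquad \chi_i=\sum_jG_{ij}.$$

At criticality $[G_{ij}]\sim r^{-2X_1}$ with $X_1=\beta/\nu$, and $[G_{ij}^2]\sim r^{-2X_2}$. Here $X_2$ is the dimension of the product $\varphi^a\varphi^b$ of two different replicas of the order parameter. We define
$$\kappa=2X_1-X_2,\qquad y=d-X_2=2-\eta+\kappa .\tag{2}$$
The variance of a random field couples to the same operator, so $y=\phi/\nu$ [15,16]. The local susceptibilities scale as [14]
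$$[\chi_i]\sim L^{2-\eta},\qquad[\chi_i^2]\sim L^{2-\eta+y}.\tag{3}$$
Marinari *et al.* [14] measured $X_2/X_1=1.830(2)$ from Eq. (3). With $\eta=0.036(1)$ this gives
$$X_2=0.948(2),\qquad\kappa=0.088(1),\qquad y=2.052(2).\tag{4}$$
The six-loop value is $\kappa=0.095(30)$ [16].

The continuum model is
$$\partial_t\varphi=-H\varphi-\tfrac g6\varphi^3+\zeta,\qquad H=-\nabla^2+m_0^2+V(x),\tag{5}$$
where $\zeta$ is white noise of strength 2 and $[V(x)V(x')]=\Delta\,\delta(x-x')$. We use minimal subtraction at unit momentum scale, with $u_0=2g(4\pi)^{-d/2}$ and $v_0=2\Delta(4\pi)^{-d/2}$. The one-loop renormalizations that we need are [7]
$$u_0=u\Big(1+\frac{3u/2-6v}{\varepsilon}\Big),\qquad t=\Big(1+\frac v\varepsilon\Big)t_R .\tag{6}$$
With $\rho=\sqrt{6\varepsilon/53}$, the random fixed point is [17]
$$u^*=4\rho-\frac{72\,(19+21\zeta(3))}{53^2}\,\varepsilon+\dots,\qquad v^*=\rho+O(\varepsilon).\tag{7}$$
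At this point $\eta=-\varepsilon/106+\dots$, and Aharony's result [15] for $\phi$ is equivalent to
$$\kappa=0.33646\sqrt\varepsilon-0.45332\,\varepsilon+O(\varepsilon^{3/2}).\tag{8}$$

## III. Calculation of the critical exponents for the site-diluted Ising model

### A. Exact inequalities

Let $\hat C(\lambda)=\int_0^\infty e^{-\lambda t}C(t)\,dt$. For every sample, every temperature, every $\lambda\ge0$, and all real vectors $a$ and $\psi$,
$$a^T\hat C(\lambda)a\ \ge\ 2a^TG\psi-\lambda\,\psi^TG\psi-2\psi^T\psi .\tag{9}$$

To prove this, let $-\mathcal L$ be the generator of the dynamics. By detailed balance, $\mathcal L$ is self-adjoint and positive on functions of zero mean. Put $F=\sum a_is_i$ and $f=\sum\psi_is_i$. The quadratic form of $\lambda+\mathcal L$ is nonnegative on $f-(\lambda+\mathcal L)^{-1}F$, which gives
$$\langle F(\lambda+\mathcal L)^{-1}F\rangle\ge2\langle Ff\rangle-\lambda\langle f^2\rangle-\langle f\mathcal Lf\rangle .$$
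The left side equals $a^T\hat Ca$. Moreover, $\langle f\mathcal Lf\rangle=2\sum_ip_i\langle\Omega_i\rangle\psi_i^2\le2\psi^T\psi$. This proves Eq. (9).

This variational principle is classical [10]. The gain comes from adapting $\psi$ to the sample instead of taking it uniform.

First take $a_i=1$, $\lambda=0$, and $\psi_i=\chi_i/2$, and average over the disorder. For $M=\sum s_i$ we obtain
$$\tau_{\rm int}\equiv\frac{\int_0^\infty[\langle M(t)M(0)\rangle]\,dt}{[\langle M^2\rangle]}\ \ge\ \frac{[\chi_i^2]}{2[\chi_i]} .\tag{10}$$
Since $\tau_{\rm int}\sim L^z$ at criticality, Eqs. (3) and (10) give
$$\boxed{z\ge y=\phi/\nu.}\tag{11}$$
In three dimensions, $z\ge2.052(2)$, whereas the pure model has $z=2.0245(15)$ [18]. Static measurements on the diluted model therefore suffice to show that dilution increases $z$.

Next take $a_j=\delta_{j0}$, and let $\psi_j=\alpha G_{0j}$ inside a box $\Lambda$ of side $\ell$ centered at the origin and $\psi_j=0$ outside it. Averaging and maximizing over the number $\alpha$, we find for $C_{\rm loc}=[C_{00}]$
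$$\hat C_{\rm loc}(\lambda)\ge\frac{Q_2^2}{2Q_2+\lambda Q_3},\qquad Q_2=\sum_{j\in\Lambda}[G_{0j}^2],\quad Q_3=\sum_{j,k\in\Lambda}[G_{0j}G_{jk}G_{k0}].\tag{12}$$
This holds for every $L$, so we may let $L\to\infty$. The sums are integrated two- and three-point functions of $\varphi^a\varphi^b$. At criticality, $Q_2\sim\ell^{d-2X_2}$ and $Q_3\sim\ell^{2d-3X_2}$, because $2X_2<d$.

The choice $\ell=\lambda^{-1/y}$ then gives $\hat C_{\rm loc}\ge{\rm const}\cdot\lambda^{X_2/y-1}$. Consequently, if $C_{\rm loc}(t)\sim t^{-b}$, with or without logarithmic factors, then
$$b\le X_2/y .\tag{13}$$

The same bound applies to relaxation from the ordered state. Let $m_i(t)$ be the local magnetization after the start with all spins up. Both dynamics preserve the partial order of configurations, so the conditional mean of $s_i(t)$ for any start lies between $-m_i(t)$ and $m_i(t)$. By reversibility, $C_{ii}(2t)$ is the equilibrium average of the square of this conditional mean. Hence
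$$[m_i(t)^2]\ge C_{\rm loc}(2t).\tag{14}$$
The left side scales as $t^{-X_2/z}$ (Sec. III C), and Eq. (13) gives $z\ge y$ for the short-time exponent as well.

### B. Dynamic exponent in the three-loop approximation

**Separation of the static part.** Consider Eq. (5) in a fixed sample above $T_c$. The self-energy of first order in $g$ is instantaneous. At second order, the only retarded term is $-\frac{g^2}2C^2R=\frac{g^2}6\partial_tC^3$, where $R=-\partial_tC$ is the response function. Absorbing the zero-frequency self-energy into the exact static $G$, we have
$$R^{-1}(\omega)=G^{-1}-i\omega(1+\mathcal M)+O(\omega^2),\qquad\mathcal M(x,x')=\frac{g^2}6\int_0^\infty C(x,x';t)^3dt+O(g^3).$$
Expanding in $\omega$ gives $\int_0^\infty C\,dt=G(1+\mathcal M)G$. Therefore
$$\mathcal R\equiv\frac{\int dt\,d^dx'\,[C(x,x';t)]}{[\chi(x)^2]}=1+\frac{\int d^dx'\,[\chi(x)\mathcal M(x,x')\chi(x')]}{[\chi(x)^2]} .\tag{15}$$

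The numerator and denominator on the left renormalize multiplicatively. They scale with the correlation length as $\xi^{2-\eta+z}$ and $\xi^{2-\eta+y}$. The anomalous dimension of $\mathcal R$ is thus
$$\delta=z-y .$$
By Eq. (15), *the RG function $\delta$ contains a factor $g^2$ to all orders in the disorder.* Through three loops only its $u^2$, $u^3$, and $u^2v$ terms exist. The first two belong to the pure model, so only the last has to be calculated.

**Network representation.** At $g=0$ we have $C(t)=\int_t^\infty K_\sigma\,d\sigma$ and $\chi=\int_0^\infty ds\int d^dx'K_s$, where $K_\sigma=e^{-\sigma H}$. By the Feynman–Kac formula, $\chi C^3\chi$ is an average over Brownian networks. Each network has three arms of durations $\sigma_i>t$ joining $x$ to $x'$, and one free leg at each of these points.

Without disorder, the integral over $x'$ equals $(4\pi)^{-d}D^{-d/2}$, where
$$D=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1 .$$
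To first order in $\Delta$, averaging over $V$ adds the relative correction $\Delta(4\pi r)^{-d/2}$, integrated over unordered pairs of points of the network. As in polymer theory [19], $r$ is the electrical resistance between the two points when durations are read as resistances. Pairs lying on a single leg cancel against the denominator of Eq. (15).

After the one-loop renormalizations, the integrand in $t$ is finite. The remaining poles come from $t\to0$, where the mass can be dropped. With $e=\varepsilon/2$ they are the poles of
$$\int\frac{dt}t\Big(u_0^2\,t^{\varepsilon}A_0+u_0^2v_0\,t^{3\varepsilon/2}A_1\Big),\tag{16}$$
$$A_0=\frac1{24}\int_{\sigma_i>1}D^{e-2}d^3\sigma,\qquad A_1=\frac1{48}\int_{\sigma_i>1}D^{e-2}\,\Phi\,d^3\sigma,\qquad\Phi=\int_{\rm pairs}r^{e-2}.$$

The resistance between $x$ and $x'$ is $r_0=\sigma_1\sigma_2\sigma_3/D$. Put $q_i=r_0/\sigma_i$, so that $\sum q_i=1$. For two points of arm $i$ separated by a fraction $\alpha$ of its length, and for points at fractions $\alpha$ and $\alpha'$ of arms $i$ and $j$, the resistances are
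$$r_i=\sigma_i\alpha\big(1-(1-q_i)\alpha\big),\qquad r_{ij}=\sigma_i\alpha(1-\alpha)+\sigma_j\alpha'(1-\alpha')+r_0(\alpha-\alpha')^2 .$$
We shall use the integral
$$Y_i=\sigma_i\int_0^1r_i^{e-1}d\alpha=\frac1e+\ln\frac{\sigma_i^2}{r_0}+O(e).$$
There are four kinds of pairs. We evaluate each up to terms $O(e)$.

(i) *Two different legs.* Subtracting the corresponding term of the denominator gives
$$\Phi_1=\int_0^\infty s\,\big((s+r_0)^{e-2}-s^{e-2}\big)\,ds=-\frac{r_0^e}{e(1-e)} .$$

(ii) *A leg and an arm.* Integration along the leg gives $\Phi_2=\frac2{1-e}\sum_iY_i$.

(iii) *A single arm.* We integrate the first two terms of the expansion at $\alpha=0$ exactly, and the remainder at $e=0$ by partial fractions:
$$\Phi_3=\sum_i\sigma_i^2\int_0^1(1-\alpha)\,r_i^{e-2}d\alpha=\sum_i\big((1-2q_i)Y_i-3+2q_i\big).$$

(iv) *Two different arms.* The quadratic function $r_{ij}$ is stationary at $\alpha=\alpha'=\frac12$, where it equals $(\sigma_i+\sigma_j)/4$. For the vector field $\mathbf n=(\alpha-\frac12,\alpha'-\frac12)$ this implies
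$$\nabla\cdot(\mathbf n\,r_{ij}^{e-1})=2e\,r_{ij}^{e-1}+\tfrac12(1-e)(\sigma_i+\sigma_j)\,r_{ij}^{e-2}.$$
The integral of the first term on the right is $O(e)$. The flux through the boundary of the unit square is $Y_i/\sigma_i+Y_j/\sigma_j$. Thus
$$\Phi_4=\sum_{i<j}\sigma_i\sigma_j\iint r_{ij}^{e-2}\,d\alpha\,d\alpha'=\frac2{1-e}\sum_{i<j}\frac{\sigma_jY_i+\sigma_iY_j}{\sigma_i+\sigma_j}.$$

The sum of the four terms is $\Phi=12/e+\Phi_0$, with
$$\Phi_0=4+14\ln D-\sum_i(8+4q_i)\ln\sigma_i+4\sum_{i\ne j}\frac{\sigma_j\ln\sigma_i}{\sigma_i+\sigma_j}.\tag{17}$$
As a check, at $q_1=1$ the terms involving only arm 1 and the legs cancel, as they must for an unbranched path.

**Extraction of the poles.** Let $J=\int_{\sigma_i>1}D^{-2}d^3\sigma$, and let an overbar denote the average with weight $D^{-2}/J$. Then
$$A_0=\frac J{24}\Big(1+\frac\varepsilon2\overline{\ln D}\Big),\qquad A_1=\frac J{24}\Big(\frac{12}\varepsilon+6\,\overline{\ln D}+\frac12\overline{\Phi_0}\Big).$$
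By Eq. (6), the terms of $u_0^2t^\varepsilon$ that we need are $u^2t_R^\varepsilon(1-12v/\varepsilon+v)$. The pole of $A_1$ therefore cancels in the integrand, as renormalizability requires. Integrating Eq. (16) over $0<t_R<1$, we obtain the renormalization factor
$$Z_{\mathcal R}=1+\frac{Ju^2}{24}\Big\{\frac1\varepsilon-\frac{4v}{\varepsilon^2}+\frac v\varepsilon\Big(1-2\,\overline{\ln D}+\frac13\overline{\Phi_0}\Big)\Big\}+O(u^3).$$
The function $\delta$ is found by applying $u\partial_u+v\partial_v$ to the residue of the simple pole. Using the symmetry among the arms, we get
$$\delta=\frac J{12}u^2\,(1+b_uu+b_vv),\tag{18}$$
$$b_v=\frac72+4\,\overline{\ln D}-12\,\overline{\ln\sigma_1}-6\,\overline{q_1\ln\sigma_1}+12\,\overline{\frac{\sigma_2\ln\sigma_1}{\sigma_1+\sigma_2}} .\tag{19}$$

**The integrals.** Put $x_i=1/\sigma_i$ and $w=x_1+x_2$. After integration over $\sigma_3$, the measure $D^{-2}d^3\sigma$ becomes $dx_1dx_2/(w(1+w))$ on the unit square. After integration over $x_2$, it becomes $l(x_1)\,dx_1$, where
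$$l(x)=\ln\frac{(1+x)^2}{x(2+x)} .$$
With $k=\pi^2/6+2\,{\rm Li}_2(-\frac12)=0.748106$, the required integrals are
$$
\begin{aligned}
J&=\int_0^1l\,dx=3\ln\tfrac43,\\
J\,\overline{\ln\sigma_1}&=-\int_0^1l\ln x\,dx=J+k,\\
J\,\overline{q_1\ln\sigma_1}&=\tfrac12J\big(\overline{\ln\sigma_1}-1\big)=\tfrac12k,\\
J\,\overline{\frac{\sigma_2\ln\sigma_1}{\sigma_1+\sigma_2}}&=-\int_0^1\Big(\frac1{1+x}-x\,l\Big)\ln x\,dx=k+\ln2-\tfrac34\ln3,\\
J\,\overline{\ln D}&=J+2J\,\overline{\ln\sigma_1}+\iint\frac{\ln(1+w)}{w(1+w)}dx_1dx_2=3J+3k+3\ln^22-\tfrac32\ln^23 .
\end{aligned}
$$
The third line follows from $q_1D^{-2}=(1+\frac12\sigma_1\partial_{\sigma_1})D^{-2}$ by integration by parts. Substitution into Eq. (19) gives
$$b_v=\frac{9k+12\ln^22-6\ln^23+33\ln2-\frac{39}2\ln3}{3\ln(4/3)}=7.77202 .\tag{20}$$

In the pure model $\delta=z-2+\eta$. Its known expansion [20] has the prefactor $\frac14\ln\frac43$, in agreement with Eq. (18), and $b_u=-0.493931$. At the fixed point (7) we arrive at
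$$\boxed{z=\frac\phi\nu+\frac{24}{53}\ln\frac43\;\varepsilon\,\big(1+0.2650\sqrt\varepsilon\,\big)+O(\varepsilon^2).}\tag{21}$$

The bound (11) is thus attained at order $\sqrt\varepsilon$. At the next order, Eqs. (8) and (21) give $z=2+0.336\sqrt\varepsilon\,(1-0.932\sqrt\varepsilon)$, which is the result of Ref. [8]. The $\varepsilon^{3/2}$ term in Eq. (21) is new.

**The fixed-dimension series.** Equation (15) also holds in the massive scheme at $d=3$, where $z$ and $y$ are both normalized at zero momentum and frequency. Their series must therefore coincide through first order in the quartic coupling $\bar g$. Denote the disorder coupling by $\bar v$ and omit the terms containing $\bar g^2$. The static series of Refs. [16] and [2] are
$$\kappa=-\tfrac14\bar v+\tfrac1{16}\bar v^2+\tfrac1{18}\bar g\bar v-0.035767\,\bar v^3-0.048324\,\bar g\bar v^2,$$
$$\eta=\tfrac1{108}\bar v^2+\tfrac2{81}\bar g\bar v+0.000771\,\bar v^3+0.003086\,\bar g\bar v^2 .$$
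Table I compares the resulting coefficients of $z-2$ with the published ones.

**Table I.** Coefficients of $z-2$ in the massive scheme at $d=3$.

| Term | Required by Eq. (15) | Ref. [9] |
|---|---|---|
| $\bar v$ | $-0.25$ | $-0.25$ |
| $\bar v^2$ | $0.05324$ | $0.05324$ |
| $\bar g\bar v$ | $0.03086$ | $0.03086$ |
| $\bar v^3$ | $-0.03654$ | $-0.05000$ |
| $\bar g\bar v^2$ | $-0.05141$ | $-0.15296$ |

The one- and two-loop terms agree, which confirms that the normalizations are the same. The two three-loop terms of Ref. [9] listed in the table are incorrect. At the fixed point used there, $\bar g=2.2514$ and $\bar v=-0.7049$, the discrepancy amounts to 0.11 before resummation.

### C. Evolution from a disordered state

The autocorrelation $A(t)=[\langle s_i(t)s_i(0)\rangle]\sim t^{-c_a}$ is the response of a spin to its own initial mean value. In the field theory it is the average of $\varphi(x,t)\tilde\varphi(x,0)$, where $\tilde\varphi$ is the response field. The usual relation for $c_a$ assumes that this product needs only the renormalization factors of its two fields. This is true in a pure system, because a propagator with large momentum cannot join two distant times. A disorder line can. Related effects of nonlocality in time are known for disordered quantum systems [21].

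**Renormalization of local products.** Consider a subdiagram with large momenta that contains both fields. Its propagators form separate clusters, one near time $t$ and one near time 0, joined only by disorder lines. These lines couple to even operators, so each of the two clusters has an odd number of external legs. By causality, the cluster at time 0 has at least one response leg.

The operator of lowest dimension that can be generated is therefore $\varphi(x,t)\tilde\varphi(x,0)$ itself. The corresponding divergence is logarithmic, and additional legs or clusters make it convergent. Thus the product renormalizes multiplicatively, with an additional factor independent of $t$. Let this factor lower its dimension by $\kappa_0$. The RG equation then gives
$$\boxed{c_a=\frac{d-\kappa_0}z-\theta' .}\tag{22}$$

The same argument applies to $\varphi(x,t)\varphi(x,t')$ at two distinct positive times. Since no propagator joins the two clusters, the divergent diagrams are exactly those for two different replicas. The dimension of this product is $X_2$, so
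$$C_{\rm loc}(t)\sim t^{-X_2/z},\qquad[m_i(t)^2]\sim t^{-X_2/z}.\tag{23}$$

The extra factor $t^{\kappa/z}=1+\frac\rho2\ln t+\dots$ reproduces the logarithm of Ref. [12], including its coefficient. This logarithm therefore exponentiates. Section III A, whose argument carries over to Eq. (5), confirms this independently. The conventional exponent $2\beta/\nu z=1-\rho/2+\dots$ would violate the bound (13), which reads $b\le1-\rho+\dots$.

**Calculation of $\kappa_0$.** Let $B(x)$ be the response of the total magnetization at a later time to the initial value $\varphi(x,0)$. Let $B_{\rm eq}(x)$ be the response to the same impulse in equilibrium. The additional renormalization factors are those of $[\chi B]/([\chi][B])$ and of $[\chi B_{\rm eq}]/([\chi][B_{\rm eq}])$, respectively. The ratio $\mathcal Q$ of these two quantities thus has anomalous dimension $\kappa_0-\kappa$.

We have $\mathcal Q=1$ both at $g=0$ and at $\Delta=0$. At two loops only the $g\Delta$ term survives, and it involves only the parts of $\chi$ and $B$ linear in $V$.

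To first order in $g$, the response to an impulse at time $s$ obeys $\partial_sB=(H+U)B$, where $U=\frac g2\langle\varphi^2(x,s)\rangle$. The initial variance is irrelevant [4], so we start from $\varphi=0$. Then $\langle\varphi^2\rangle=\int_0^{2s}K_\sigma(x,x)\,d\sigma$, and
$$U-U_{\rm eq}=-\frac g2\int_{2s}^\infty K_\sigma(x,x)\,d\sigma .$$
Its uniform part cancels in $B/[B]$. At $d=4$ and at a wave vector $\mathbf q$ large compared with the mass, its part linear in $V$ is
$$U^{(1)}_{\mathbf q}(s)=\frac u4V_{\mathbf q}\int_{2s}^\infty\frac{d\sigma}\sigma\int_0^1e^{-\alpha(1-\alpha)\sigma q^2}d\alpha .$$
Solving the equation for $B$ backward in time, we find that $B/[B]-B_{\rm eq}/[B_{\rm eq}]$ has the Fourier component
$$-\int_0^\infty e^{-q^2s}\,U^{(1)}_{\mathbf q}(s)\,ds=-\frac{uI}4\,\frac{V_{\mathbf q}}{q^2},$$
$$I=\int_0^1\ln\Big(1+\frac1{2\alpha(1-\alpha)}\Big)d\alpha=\sqrt3\ln(2+\sqrt3)-\ln2=1.58789 .$$
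The integral $I$ is finite, so there is no subdivergence. In $d=4-\varepsilon$ this component acquires a factor $q^{-\varepsilon}$.

The corresponding component of $\chi/[\chi]$ is $-V_{\mathbf q}/q^2$. Averaging the product and integrating over large $q$ gives $\mathcal Q=1+Iuv/(8\varepsilon)$ plus finite terms. Hence
$$\boxed{\kappa_0=\kappa+\frac I4u^*v^*=0.33646\sqrt\varepsilon-0.27356\,\varepsilon+O(\varepsilon^{3/2}).}\tag{24}$$

The term missing from the usual relation is of order $\sqrt\varepsilon$. Near four dimensions it is larger than $\theta'=0.0868\,\varepsilon$ [22] itself.

Equation (22) can be checked to all orders in $\Delta$ in the formal theory with $g=0$. There $A(t)\propto[K_t(x,x)]$. Its Laplace transform is the derivative of the free energy density with respect to $m_0^2$, so hyperscaling gives $c_a=d/z$. On the other hand, $\theta'=(2-\eta-z)/z=-\kappa/z$ and $\kappa_0=\kappa$. Equation (22) is satisfied, and the usual relation is not.

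## IV. Analysis of results and conclusions

The results are collected in Table II.

**Table II.** Comparison with earlier analytical results.

| Quantity | Earlier result | Present work |
|---|---|---|
| Lower bound on $z$ | $2-\eta$ [10]; 2 for the pure model [11] | $\phi/\nu=2.052(2)$ |
| $\sqrt\varepsilon$ expansion of $z$ | through order $\varepsilon$ [8] | $z-\phi/\nu$ through order $\varepsilon^{3/2}$ |
| RG estimate of $z$ at $d=3$ | 2.179, from an incorrect series [9] | about 2.22 |
| Local decay exponent $b$ | $2\beta/\nu z$, with a logarithm [12] | $X_2/z$ |
| Autocorrelation exponent $c_a$ | $d/z-\theta'$ [3,12] | $(d-\kappa_0)/z-\theta'$ |

In Eq. (21) the static part can be taken from Eq. (4), so only $\delta$ has to be extrapolated to $\varepsilon=1$. Two loops give $\delta=0.130$, three loops give $0.165$, and the Padé approximant gives $0.177$. This suggests $z\approx2.22$, with an indicative uncertainty of 0.05.

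This uncertainty is not a controlled error. The small correction in Eq. (21) results from a partial cancellation, and $\sqrt\varepsilon$ series for this model behave irregularly at higher orders [23]. The estimate is compatible with $z=2.196(17)$ [3], but it does not exclude $z=2.35(2)$ [5]. The close agreement of Ref. [3] with the value 2.179 can no longer be counted as evidence, in view of Table I.

The exponents measured in Ref. [3] from the ordered state are unaffected by Eq. (22), as are the direct measurements of $\theta'$ and of the exponent $c_2=(2-\eta)/z$ of the second moment of the magnetization. The value $z=2.191(21)$ obtained from the disordered state is affected, because it equals $3/(c_a+\theta')$.

Equation (24) gives $\kappa_0/\kappa=1+0.534\sqrt\varepsilon$. With $\kappa$ from Eq. (4), the two successive approximations are $\kappa_0\approx0.09$ and $0.135$. They lower that value of $z$ by 0.06 and 0.10, three to five times its quoted error.

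Conversely, the short-time exponents determine $\kappa_0$ without knowledge of $z$:
$$\kappa_0=d-(2-\eta)\,\frac{c_a+\theta'}{c_2}.\tag{25}$$
The late-time power-law fits of Ref. [3] give $\kappa_0=0.13(4)$, and its fits with corrections to scaling give $0.04(4)$. Its early-time fits, in the regime of pure behavior, give $-0.05(2)$. These data are compatible with the prediction but are not accurate enough to test it.

A sharper test needs only two independent runs of each sample from the ordered state. By Eq. (23), their overlap divided by the squared mean magnetization should grow as $t^{\kappa/z}$. In a pure system this ratio is constant.
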